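# A Short Proof of the Asymptotics of 3-Dimensional Gradient Ricci Solitons with Positive Curvature

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

A complete Riemannian manifold $(\mathcal M,g)$ is a steady gradient Ricci soliton if $Ric=\nabla\nabla f$ for some function $f$, the Ricci potential. If $\varphi_t$ is the flow of $-\nabla f$, then $g(t)=\varphi_t^*g$ solves the Ricci flow. The soliton equation gives $\Delta f=R$ and $\nabla R=-2Ric(\nabla f)$, so $R+|\nabla f|^2$ is constant. The only nonflat example in dimension two, up to scaling, is Hamilton's cigar $\Sigma^2$ (see [H1] and [Cho, Theorem 3.11]). In dimension three, the positively curved examples include Bryant's rotationally symmetric soliton and Lai's flying wings [L1].

In what follows, $(\mathcal M^3,g)$ is such a soliton with positive sectional curvature, and $R$ attains its maximum at a point $\mathcal O$. Since $\nabla R(\mathcal O)=0$ and $Ric>0$, the point $\mathcal O$ is critical for the strictly convex function $f$. Hence $f$ is proper and has no other critical point. We normalize so that
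$$f(\mathcal O)=0,\qquad R+|\nabla f|^2=1 .$$
Then $f\le s$, where $s=d(\mathcal O,\cdot)$. By the Morse lemma and the flow of $X=\nabla f/|\nabla f|^2$, each level set $\mathcal S_\lambda=\{f=\lambda\}$, $\lambda>0$, is a 2-sphere. We write $\mathcal A_\lambda$ for its area, $\mathcal D_\lambda$ for its intrinsic diameter, and $\mathcal V_\lambda$ for the volume it encloses. Since $X(R)<0$, the function $m(\lambda)=\max_{\mathcal S_\lambda}R$ is decreasing. In particular, $c\le|\nabla f|\le1$ on $\{f\ge1\}$. The letters $c,C$ denote positive constants that may change from line to line.

Chu [C, Theorem 2.3] showed that $\mathcal A_\lambda$ grows linearly and $\mathcal V_\lambda$ quadratically. His main theorem [C, Theorem 4.3 and Corollary 4.5] assumes that $\mathbb R\times\Sigma^2$ is not a limit of dimension reduction. It concludes that the soliton is asymptotically a round cylinder, with $R$ comparable to $1/s$ and $\mathcal D_\lambda$ comparable to $\sqrt s$. We prove both results under their original hypotheses, the second with sharp constants.

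Two intermediate statements in [C] are false as stated. Theorems 3.5 and 4.2 there assert, with no assumption about the cigar, that $R\to0$ at infinity and that the tangent cone is a ray. The flying wings contradict both [L1, Corollary 1.3 and Theorem 1.4]. We use neither statement, and we recover both under the hypothesis of the main theorem.

The shortest route to the main theorem that we can assemble from the literature has two parts. First, point selection, splitting at infinity and Hamilton's theorem on eternal solutions [H2, H3] give either a cigar limit or an upper bound $R\le C/s$. Second, one identifies the limits as Deng and Zhu [DZ] do under a two-sided bound on $Rs$. They appeal to the classification of compact ancient solutions on surfaces [DHS]. One could instead use Hamilton's theorem on Type I ancient solutions [H3, §26], which rests on his entropy and on the classification of shrinking solitons.

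The proof below needs no theorem about ancient or eternal solutions, no entropy, and no Toponogov or Alexandrov geometry. The Harnack inequality enters only as the positivity of $Ric$, and the potential itself splits the limits. Roundness comes from a single integral, which is nonincreasing in time and tends to zero as $t\to-\infty$. What we quote is standard: volume and injectivity radius comparison, Shi's estimates, Hamilton's compactness theorem, strong maximum principles, uniformization of the sphere, and uniqueness of the cigar.

Several ingredients have earlier sources. Formula (2.2) is in [C]. The Einstein tensor appears, with a weight, in the work of Catino, Mastrolia and Monticelli [CMM]; see [CMZ1, Theorem 1.4] and [G] for other growth estimates. Noncollapsing via level sets and splitting via rescaled potentials occur in [DZ] and [CMZ2]. The point selection and the quantity $Q$ in section 3 are Hamilton's [H1, H2, H3]. The tensor $B$ in section 4 is a multiple of the Schwarzian tensor of Osgood and Stowe [OS]. Wolff [W] studied its evolution, as a trace-free second fundamental form in the lightcone, to reprove Hamilton's convergence theorem on the sphere, and a related third-order expression is used in [DHS]. We have not seen $B$ applied backward in time as it is here.

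Section 2 treats area, volume and diameter. Section 3 shows that $R\le C/f$ unless the cigar appears. Section 4 proves the main theorem, Theorem 4.2.

## 2 Volume growth of the soliton

We obtain the growth rates from two applications of the divergence theorem, and then deduce that the level sets do not collapse.

Put $N=\nabla f/|\nabla f|$, and let $K=\frac R2-Ric(N,N)$ be the sectional curvature of $\mathcal M$ on the tangent planes of $\mathcal S_\lambda$. The second fundamental form of $\mathcal S_\lambda$ is the restriction of $Ric/|\nabla f|$. Hence its Gauss curvature $\mathcal K=K+\det II$ satisfies
$$0<K<\mathcal K\le CR\qquad\text{for }\lambda\ge1. \tag{2.1}$$

### 2.1 Area and volume

**Theorem 2.1** *For $\lambda\ge1$ we have $c\lambda\le\mathcal A_\lambda\le C\lambda$ and $c\lambda^2\le\mathcal V_\lambda\le C\lambda^2$.*

**Proof.** By the coarea formula, $\mathcal V_\lambda'=\int_{\mathcal S_\lambda}|\nabla f|^{-1}$. This is comparable to $\mathcal A_\lambda$, and it is the flux of $X$ through $\mathcal S_\lambda$. Since
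$$\operatorname{div}X=\frac{R-2Ric(N,N)}{|\nabla f|^2}=\frac{2K}{|\nabla f|^2},$$
we get
$$\mathcal V_\lambda''=2\int_{\mathcal S_\lambda}\frac{K}{|\nabla f|^3}. \tag{2.2}$$
By (2.1) and the Gauss–Bonnet theorem, $\mathcal V_\lambda''\le C$.

The tensor $G=\frac R2g-Ric$ is divergence free. It is also positive definite, because for a unit vector $v$ the number $G(v,v)$ is the sectional curvature of $v^\perp$. Thus $\operatorname{div}(G(\nabla f))=\langle G,Ric\rangle>0$. So the flux $\int_{\mathcal S_\lambda}K|\nabla f|$ of $G(\nabla f)$ is positive and increasing in $\lambda$, and (2.2) gives $\mathcal V_\lambda''\ge c$. Integrating $c\le\mathcal V''_\lambda\le C$ from $\lambda=1$, once and then twice, proves the theorem. ∎

### 2.2 Diameter

**Lemma 2.2** *There is $c_0>0$ such that, for $\lambda\ge1$ and $0<\rho\le c_0\,m(\lambda)^{-1/2}$, every intrinsic disc of radius $\rho$ in $\mathcal S_\lambda$ has area at least $\rho^2$. Moreover,*
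$$\mathcal D_\lambda\le C\lambda\sqrt{m(\lambda)}. \tag{2.3}$$

**Proof.** By Klingenberg's theorem, a 2-sphere with $0<\mathcal K\le k$ has injectivity radius at least $\pi/\sqrt k$. Comparison with the sphere of curvature $k$ then shows that discs of radius $\rho\le\pi/(2\sqrt k)$ have area at least $\rho^2$. By (2.1) we may take $k=Cm(\lambda)$.

Along a minimizing geodesic of length $\mathcal D_\lambda$ we can center at least $\mathcal D_\lambda/(2\rho)$ disjoint discs of radius $\rho$. Hence $\mathcal D_\lambda\le2\mathcal A_\lambda/\rho$, and Theorem 2.1 gives (2.3). ∎

## 3 Decay of the scalar curvature

We first give one compactness statement, which serves both this section and the next. We then show that the cigar appears whenever $fR$ is unbounded.

### 3.1 Limits at infinity

**Lemma 3.1** *Let $p_j\in\mathcal S_{\lambda_j}$ with $\lambda_j\to\infty$. Suppose that $1/\lambda_j\le\mu_j\le1$ and that $R\le C\mu_j$ on $\{f\ge\lambda_j/2\}$. Then, along a subsequence, $\mu_j\to\mu$ and the flows*
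$$(\mathcal M,\ \mu_jg(t/\mu_j),\ p_j),\qquad t\le0,$$
*converge smoothly to a complete Ricci flow $(\mathcal M_\infty,g_\infty(t),p)$ with bounded nonnegative sectional curvature. The functions $F_j=\sqrt{\mu_j}\,(f-\lambda_j)$ converge smoothly to a function $F$ which satisfies, at time $0$,*
$$c\le|\nabla F|\le1,\qquad \nabla\nabla F=\sqrt\mu\,Ric. \tag{3.1}$$

**Proof.** Fix $a>0$. Since $|\nabla f|\le1$ and $\mu_j^{-1/2}\le\lambda_j^{1/2}$, the ball $B(p_j,a\mu_j^{-1/2})$ lies in $\{f\ge\lambda_j/2\}$ for large $j$. That set is mapped into itself by $\varphi_t$ for $t\le0$. So the rescaled curvature is bounded on the ball for all $t\le0$, by a constant independent of $a$.

Put $\rho=c\mu_j^{-1/2}$, with $c$ so small that Lemma 2.2 applies to every $\lambda\ge\lambda_j$. For $\lambda\in[\lambda_j,\lambda_j+\rho]$, the integral curve of $X$ from $p_j$ reaches $\mathcal S_\lambda$ within length $C\rho$. Thus a ball $B(p_j,C\rho)$, with a larger $C$, contains a disc of area at least $\rho^2$ in each of these level sets. By the coarea formula its volume is at least $\rho^3$. The Bishop–Gromov theorem and [CGT] now bound the rescaled injectivity radius at $p_j$ from below.

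These curvature and injectivity radius bounds are the hypotheses of Hamilton's compactness theorem in its local form ([H4], [MT, Chapter 5]), which gives the limit flow. In the metric $\mu_jg$ we have
$$F_j(p_j)=0,\qquad |\nabla F_j|=|\nabla f|_g,\qquad \nabla\nabla F_j=\sqrt{\mu_j}\,Ric.$$
Shi's estimates therefore bound all derivatives of $F_j$ on compact sets, and (3.1) follows. ∎

We shall apply Hamilton's strong maximum principle to these limits in the following form [MT, Theorem 4.18 and Corollary 4.19].

**(S)** *If $g_\infty(0)$ is not flat and its Ricci tensor has a null vector at some point, then $R>0$ for all $t\le0$, and the flow is locally the product of a static line and a Ricci flow on a surface.*

(The earlier time slices are also nonflat, since a complete flow of bounded curvature that is flat at one time stays flat.) In particular, if $g_\infty(0)$ is a nonflat product $\mathbb R\times Y$, then the whole flow is $\mathbb R\times(Y,h(t))$.

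### 3.2 The cigar or linear decay

Following [H3, §22] and [C], a *limit of dimension reduction* is a smooth pointed limit of $(\mathcal M,R(p_j)g,p_j)$, where $p_j\to\infty$ and there are disjoint balls $B(p_j,r_j)$ with
$$\sup_{B(p_j,r_j)}R\le(1+o(1))R(p_j),\qquad r_j^2R(p_j)\to\infty,\qquad s(p_j)/r_j\to\infty. \tag{3.2}$$

**Theorem 3.2** *If $fR$ is unbounded, then $\mathbb R\times\Sigma^2$ is a limit of dimension reduction.*

**Proof.** Let $p_j$ maximize $fR$ on $\{f\le j\}$, and put $\lambda_j=f(p_j)$ and $\mu_j=R(p_j)=m(\lambda_j)$. Then $\lambda_j\mu_j\to\infty$, so $\lambda_j\to\infty$. The choice of $p_j$ and the monotonicity of $m$ give
$$R\le\mu_j\max\{1,\lambda_j/f\}.$$
Hence (3.2) holds with $r_j=\lambda_j^{3/4}$, the balls are disjoint along a subsequence, and Lemma 3.1 applies. It remains to identify the limit.

For $t\ge0$ the curve $\varphi_t(p_j)$ stays in $\{f\le j\}$, so the derivative of $fR$ along it is nonpositive at $t=0$. This gives
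$$0\le2Ric(\nabla f,\nabla f)=\partial_tR\le\mu_j/\lambda_j\qquad\text{at }(p_j,0).$$
After rescaling, $\partial_tR\le1/(\lambda_j\mu_j)$ and $2Ric(\nabla F_j,\nabla F_j)\le1/\lambda_j$ there. So in the limit
$$R=1,\qquad\partial_tR=0,\qquad Ric(\nabla F,\nabla F)=0\qquad\text{at }(p,0).$$
By (S), the limit has $R>0$ and is locally a line times a surface flow. On it we define
$$L=\log R,\qquad Q=\partial_tL-|\nabla L|^2=\Delta L+R,$$
where the last equality is the surface equation $\partial_tR=\Delta R+R^2$.

On the soliton, every vector $V$ satisfies
$$\partial_tR+2\langle\nabla R,V\rangle+2Ric(V,V)=2Ric(V-\nabla f,V-\nabla f)\ge0 .$$
The nonnegativity of the left side holds at all times and is scale invariant, so it passes to the limit. There the choice $V=-\nabla L$ turns the left side into $RQ$. Thus $Q\ge0$. Since $\partial_tL=0$ at $(p,0)$, both $Q$ and $\nabla L$ vanish at that point.

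On a surface flow $\partial_t\Delta=R\Delta$, and Bochner's formula reads
$$\Delta|\nabla L|^2=2|\nabla\nabla L|^2+2\langle\nabla L,\nabla Q\rangle-R|\nabla L|^2.$$
Therefore
$$\begin{aligned}
\partial_tQ&=R\Delta L+\Delta\big(Q+|\nabla L|^2\big)+R\big(Q+|\nabla L|^2\big)\\
&=\Delta Q+2\langle\nabla L,\nabla Q\rangle+2|\nabla\nabla L+Ric|^2 .
\end{aligned}$$
The scalar strong maximum principle gives $Q\equiv0$ for $t\le0$, and then $\nabla\nabla L=-Ric$.

By (3.1), the function $F+\sqrt\mu\,L$ has zero Hessian at time $0$. Its gradient at $p$ is $\nabla F(p)\ne0$, so it splits $(\mathcal M_\infty,g_\infty(0))$ isometrically as $\mathbb R\times Y$. The complete surface $Y$ has positive curvature and is a steady soliton with potential $-L$. Hence it is the cigar. ∎

## 4 Geometry of the soliton at infinity

When $fR$ is bounded, the cross sections at infinity turn out to be ancient solutions on the sphere with curvature comparable to $1/(1-t)$. We show directly that such solutions are round, and then prove the main theorem.

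### 4.1 Ancient solutions on the sphere

**Lemma 4.1** *Let $h(t)$, $t\le0$, be a Ricci flow on $\mathbb S^2$ with $c\le(1-t)R\le C$. Then every $h(t)$ has constant curvature.*

**Proof.** The conformal class does not depend on $t$. By uniformization, we may cover the sphere by two fixed complex charts related by $z\mapsto1/z$. In either chart write $h=e^{2w}|dz|^2$, so that
$$R=-8e^{-2w}w_{z\bar z},\qquad w_t=-R/2.$$
Put
$$b=4(w_z^2-w_{zz}),\qquad B=b\,dz^2+\bar b\,d\bar z^2 .$$
In the chart $\zeta=1/z$ the conformal factor is $w-2\log|\zeta|$, and substitution shows that $b\,dz^2$ is unchanged. So $B$ is a smooth trace-free symmetric tensor on the whole sphere.

Differentiating $b$ gives
$$2e^{-2w}b_{\bar z}=R_z,\qquad b_t=2(R_{zz}-2w_zR_z).$$
In tensor notation, these say
$$\operatorname{div}B=dR,\qquad\partial_tB=2\nabla\nabla R-(\Delta R)h. \tag{4.1}$$

Any trace-free symmetric tensor on a surface satisfies $|\nabla_iB_{jk}-\nabla_jB_{ik}|^2=2|\operatorname{div}B|^2$. Expand the left side and integrate. Integration by parts and the Ricci identity give $\int\nabla_iB_{jk}\nabla_jB_{ik}=\int(|\operatorname{div}B|^2-R|B|^2)$. We obtain $\int(|\nabla B|^2+R|B|^2)=2\int|\operatorname{div}B|^2$, and hence
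$$\int R|B|^2\le2\int|\nabla R|^2. \tag{4.2}$$

Let $E(t)=\int|B|^2\,da$. From $\partial_th=-Rh$, (4.1) and (4.2),
$$E'=\int\big(4\langle B,\nabla\nabla R\rangle+R|B|^2\big)=-4\int|\nabla R|^2+\int R|B|^2\le0 .$$

On the other hand, the Gauss–Bonnet theorem and the lower bound on $R$ show that the area is at most $C(1-t)$. Shi's estimate and the upper bound on $R$ give $|\nabla R|^2\le C(1-t)^{-3}$. So (4.2) yields
$$E(t)\le C(1-t)\int|\nabla R|^2\le\frac C{1-t}.$$
Thus $E$ is nonnegative, nonincreasing, and tends to $0$ as $t\to-\infty$. It follows that $B\equiv0$, and so $dR\equiv0$ by (4.1). ∎

### 4.2 Asymptotics of the level sets

**Theorem 4.2** *Let $(\mathcal M^3,g)$ be a complete steady gradient Ricci soliton with positive sectional curvature whose scalar curvature attains its maximum, normalized as in section 1. Assume that $\mathbb R\times\Sigma^2$ is not a limit of dimension reduction. Then:*

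*(1) For every sequence $p_j\to\infty$, with $\lambda_j=f(p_j)$, the manifolds $(\mathcal M,g/\lambda_j,p_j)$ converge smoothly to the product of $\mathbb R$ with the round sphere of radius $\sqrt2$. The level sets $\mathcal S_{\lambda_j}$ converge to a cross section.*

*(2) Uniformly at infinity, with $\lambda=f$,*
$$\lambda/s\to1,\qquad Rs\to1,\qquad\mathcal D_\lambda^2/s\to2\pi^2,\qquad R\mathcal D_\lambda^2\to2\pi^2 .$$
*In particular, $(\mathcal M,g/\mathcal D_{\lambda_j}^2,p_j)$ converges to the product of $\mathbb R$ with the round sphere of intrinsic diameter $1$.*

*(3) The scalar curvature tends to zero at infinity, $\mathcal D_\lambda/\lambda\to0$, and the tangent cone at infinity is a ray.*

**Proof.** Theorem 3.2 gives $R\le C/f$. Hence $|\nabla f|\to1$ at infinity, and $\mathcal D_\lambda\le C\sqrt\lambda$ by (2.3).

Given $p_j\to\infty$, apply Lemma 3.1 with $\mu_j=1/\lambda_j$. Here $\mu=0$, so $\nabla F$ is parallel, and at time $0$ the limit is $\mathbb R\times Y$ with $Y=F^{-1}(0)$. The spheres $\mathcal S_{\lambda_j}=F_j^{-1}(0)$ contain $p_j$ and have bounded rescaled diameter. Since $F_j\to F$ smoothly and $\nabla F\neq0$, the implicit function theorem shows that $Y$ is compact and that these spheres converge smoothly to it. Thus $Y$ is a 2-sphere, and so it is not flat. By (S), the limit flow is $\mathbb R\times(Y,h(t))$ with $R>0$.

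In particular, $\lambda_jR(p_j)$ has a positive limit along a subsequence. As the sequence $p_j$ was arbitrary,
$$c\le fR\le C\qquad\text{on }\{f\ge1\}. \tag{4.3}$$

Fix $t\le0$, and let $x_j\in\mathcal S_{\lambda_j}$ converge to $x\in Y$. Because $|\nabla f|\to1$, the point $y_j=\varphi_{\lambda_jt}(x_j)$ satisfies $f(y_j)=(1-t+o(1))\lambda_j$. Hence
$$(1-t)R_{h(t)}(x)=(1-t)\lim_j\lambda_jR(y_j)=\lim_j(fR)(y_j).$$
By (4.3), Lemma 4.1 applies, and $h(t)$ is round.

Every limit therefore satisfies $\partial_tR=R^2>0$. So on the soliton $\partial_tR/R^2\to1$ at infinity, and
$$X\!\left(\frac1R\right)=\frac{\partial_tR}{R^2|\nabla f|^2}\to1 .$$
Integrating along the curves of $X$ from $\mathcal S_1$ gives $fR\to1$. Thus $h(0)$ has scalar curvature $1$ and radius $\sqrt2$, whatever the subsequence. This proves (1), and it shows that $\mathcal D_\lambda^2/\lambda\to2\pi^2$.

The integral curve of $X$ from $\mathcal S_1$ to any point of $\mathcal S_\lambda$ has length $(1+o(1))\lambda$. Together with $f\le s$, this gives $\lambda/s\to1$, and (2) follows.

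The first two assertions of (3) follow from (2). Finally, a ray from $\mathcal O$ meets every level set, so each point of $\mathcal M$ lies within distance $O(\sqrt s)$ of that ray. Hence the tangent cone is a ray. ∎

**Remark**. (1) In [C, Corollary 4.5] the limit of $R\mathcal D_\lambda^2$ is printed as $\pi^2$. That is the value for the Gauss curvature of the cross section; for the scalar curvature it is $2\pi^2$.

(2) Part (3) of Theorem 4.2 covers every case in which Theorems 3.5 and 4.2 of [C] are true. Indeed, by [L2, Theorems 1.1 and 1.6], any soliton of our class other than Bryant's has a sector of positive angle as its tangent cone, and its scalar curvature does not tend to zero. This fact is not used above.

## References

[C] S.-C. Chu, Geometry of 3-dimensional gradient Ricci solitons with positive curvature, arXiv:math/0303135.

[CGT] J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, J. Diff. Geom. **17** (1982), 15–53.

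[Cho] B. Chow, Ricci Solitons in Low Dimensions, Grad. Stud. Math. **235**, Amer. Math. Soc., 2023.

[CMM] G. Catino, P. Mastrolia and D. D. Monticelli, Classification of expanding and steady Ricci solitons with integral curvature decay, arXiv:1501.01517.

[CMZ1] P.-Y. Chan, Z. Ma and Y. Zhang, A uniform Sobolev inequality for ancient Ricci flows with bounded Nash entropy, arXiv:2107.01419.

[CMZ2] P.-Y. Chan, Z. Ma and Y. Zhang, Dimension reduction for positively curved steady solitons, arXiv:2310.14020.

[DHS] P. Daskalopoulos, R. Hamilton and N. Sesum, Classification of ancient compact solutions to the Ricci flow on surfaces, J. Diff. Geom. **91** (2012), 171–214.

[DZ] Y. Deng and X. Zhu, Three-dimensional steady gradient Ricci solitons with linear curvature decay, Int. Math. Res. Not. (2019), no. 4, 1108–1124.

[G] H. Guo, Area growth rate of the level surface of the potential function on the 3-dimensional steady gradient Ricci soliton, Proc. Amer. Math. Soc. **137** (2009), 2093–2097.

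[H1] R. S. Hamilton, The Ricci flow on surfaces, Contemp. Math. **71** (1988), 237–262.

[H2] R. S. Hamilton, Eternal solutions to the Ricci flow, J. Diff. Geom. **38** (1993), 1–11.

[H3] R. S. Hamilton, The formation of singularities in the Ricci flow, Surveys in Differential Geometry **2** (1995), 7–136.

[H4] R. S. Hamilton, A compactness property for solutions of the Ricci flow, Amer. J. Math. **117** (1995), 545–572.

[L1] Y. Lai, A family of 3d steady gradient solitons that are flying wings, arXiv:2010.07272.

[L2] Y. Lai, O(2)-symmetry of 3D steady gradient Ricci solitons, arXiv:2205.01146.

[MT] J. Morgan and G. Tian, Ricci Flow and the Poincaré Conjecture, Clay Math. Monographs **3**, Amer. Math. Soc., 2007.

[OS] B. Osgood and D. Stowe, The Schwarzian derivative and conformal mapping of Riemannian manifolds, Duke Math. J. **67** (1992), 57–99.

[W] M. Wolff, Ricci flow on surfaces along the standard lightcone in the 3+1-Minkowski spacetime, arXiv:2206.02621.
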